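\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{cond}[lem]{Condition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Cat}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Sy}{\mathbf S}

\begin{document}

\begin{center}\LARGE
Perturbed minimal models with non-local conserved charges:\\
an obstruction and a classification
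\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The commutation condition is an algebraic equation on a topological defect whose solutions give non-local conserved charges of a perturbed conformal field theory. The defect may be an arbitrarily large direct sum, so a search cannot show that a perturbation has no solution. We derive necessary conditions which involve the perturbing field alone. They apply to all solutions whose defect field has a non-zero two-point function, and in particular to all non-trivial Hermitian ones. In the diagonal unitary minimal models we prove that the relevant primary fields with such a solution are exactly Zamolodchikov's fields $(1,2)$, $(2,1)$ and $(1,3)$. We also obtain the classification for every diagonal minimal model $M(p,q)$, apart from certain fields with $4h\in\Z$. For example, $(1,7)$ has such a solution if and only if $q=8,9,10,11$ or $18$.
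\end{abstract}

\tableofcontents

\section{Introduction and Summary}

Which perturbations of a two-dimensional conformal field theory (CFT) are integrable? For the unitary Virasoro minimal models, Zamolodchikov \cite{Za89} found three relevant primary fields which preserve local charges of higher spin. Their Kac labels are $(1,2)$, $(2,1)$ and $(1,3)$. In non-unitary models a further integrable perturbation, $(1,5)$, can be relevant \cite{FF96,MW96}. This list has long been believed to be complete, see the discussion in \cite{MW96}. There are few results on non-existence, one of them being \cite{Fo98} for the Ising model.

Here we study the question for non-local charges of the kind introduced in \cite{BLZ96}. Runkel \cite{Ru10} and B\"ucher and Runkel \cite{BR14} reduced the construction of such charges to an equation in the representation category $\Cat$ of the chiral algebra. Consider a diagonal CFT, perturbed by a bulk field whose two chiral halves lie in a self-dual representation $F$. A topological defect is an object $X\in\Cat$. A holomorphic field $\psi$ and an anti-holomorphic field $\bar\psi$ on $X$ are given by morphisms
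\[
m:F\ot X\to X\ ,\qquad \bar m:X\ot F\to X\ .
\]
The \emph{commutation condition}, equation \eqref{eq:cc} below, equates the commutator of $\psi$ and $\bar\psi$ with the jump of the bulk field across $X$. If it holds, and if the integrals involved converge, then perturbing $X$ by $\psi$ and $\bar\psi$ gives a one-parameter family of operators which commute with the perturbed Hamiltonian. It is shown in \cite{BR14} that solutions are Yetter-Drinfeld modules over the tensor algebra of $F$.

Ambrosino, Runkel and Watts \cite{ARW25a,ARW25b} searched for solutions on small defects in the minimal models $M(p,q)$. They found them for the standard integrable perturbations, and also for unexpected ones such as $(1,7)$ with $q=9,10,18$. This raises the problem of finding all perturbations which have a solution. The difficulty is that $X$ can contain each elementary defect any number of times. The commutation condition is thus a system of quadratic equations for matrices of unbounded size.

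We call a solution \emph{non-null} if the two-point function of $\psi$ on a circular defect is non-zero (Definition \ref{df:null}). If $\psi\neq0$, this is automatic when $\psi$ is a Hermitian field in a unitary theory, and also when $X$ is an elementary defect of a minimal model. Our first main result settles the problem for unitary defects in unitary models (Theorem \ref{thm:unitary}).

\begin{quote}
A relevant primary field of a diagonal unitary minimal model has a solution with Hermitian $\psi\neq0$, on any defect $X$, if and only if it is $(1,2)$, $(2,1)$ or $(1,3)$.
\end{quote}

The theorem also covers all linear combinations of relevant fields. Our second main result concerns arbitrary $p,q$ and does not assume relevance (Theorem \ref{thm:main}).

\begin{quote}
A primary field of $M(p,q)$ of weight $h$, with $4h\notin\Z$, has a non-null solution if and only if, up to exchanging $p$ and $q$, it is
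\begin{itemize}
\item $(1,2)$, $(1,3)$, $(1,5)$, or $(1,7)$ with $q\in\{11,18\}$, or
\item one of the products of these with the simple current which are specified in Definition \ref{df:list}.
\end{itemize}
\end{quote}

Fields with $4h\in\Z$ are covered too if $F\subset F\ot F$ and $h$ is not an odd integer. This is enough to decide the case $(1,7)$ for every $q$ (Corollary \ref{cor:17}).

\medskip

Both results rest on an obstruction which is available in every diagonal rational CFT. The traces over $X$ of the powers of $m$ form the \emph{character} of a solution. It commutes with a family of elements of the braided shuffle algebra which depends only on $F$ (Theorem \ref{thm:central}). The component of degree two of the character lies in a one-dimensional space. For a non-null solution, $X$ therefore drops out of the resulting equations.

These equations can be evaluated explicitly. Let $Y_1,Y_2,Y_3\neq\one$ be summands of $F\ot F$ whose 6j-symbol $\left\{\begin{smallmatrix}Y_1&Y_2&Y_3\\F&F&F\end{smallmatrix}\right\}$ is non-zero, and let $c_1,c_2,c_3\neq-1$ be their braiding eigenvalues. Then the three points
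\[
\Big(\,c_i^{-1}\,,\ \frac{u(Y_i)}{1+c_i}\,\Big)\in\C^2\ ,\qquad i=1,2,3,
\]
must be collinear for every $u$ in a large space of crossing symmetric functions. This limits the number of non-zero 6j-symbols (Theorem \ref{thm:rank}). In a minimal model the limit is exceeded for all but a few types of field.

Three limitations should be stated. We do not exclude null solutions, and the fields called exceptional in Definition \ref{df:list} remain undecided unless they are in our list. Neither point affects Theorem \ref{thm:unitary}. Finally, our statements concern the commutation condition. We prove nothing about local charges or about the convergence of defect operators.

\medskip

Section \ref{sec:char} introduces characters and proves their commutation property. The obstructions are derived in Section \ref{sec:obs} and applied to minimal models in Section \ref{sec:mm}. Section \ref{sec:appl} treats the $(1,7)$ perturbation and the unitary series. Two case distinctions and one explicit solution are given in the appendix.

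\section{Solutions of the commutation condition and their characters}
\label{sec:char}

In this section we recall the commutation condition for a diagonal CFT and prove the identity from which all our obstructions follow.

\subsection{Conventions}

Let $\Cat$ be a ribbon fusion category over $\C$, taken to be strict, with braiding $c$ and twists $\theta_Y$. In $c_{A,B}$ we think of $A$ as passing over $B$. The right partial trace over $B$ is denoted by $\tr_B$. For $u:\one\to A\ot B$ we set
\[
\rot(u):=\tr_B(\id_B\ot u):\ \one\to B\ot A\ .
\]

Fix an object $F$ with a non-degenerate pairing $\ev:F\ot F\to\one$ which is symmetric for the pivotal structure, and let $\coev$ be the copairing. We write $F^n$ for $F^{\ot n}$ and $\ev_n:F^n\ot F^n\to\one$ for the nested pairing. On $V_n:=\mathrm{Hom}(\one,F^n)$ we have the braid generators $\sigma_1,\dots,\sigma_{n-1}$ and the rotation $R$ which takes the last factor to the front. If $F$ is simple we write $d=\dim F\neq0$ and $\theta=\theta_F$. Symmetry then means $c_{F,F}\circ\coev=\theta^{-1}\coev$, and naturality of the braiding gives
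\begin{equation}\label{eq:rot}
\sigma_1\sigma_2\cdots\sigma_{n-1}=\theta^{-1}R\qquad\text{on }V_n\ .
\end{equation}

The tensor algebra $H=\bigoplus_nF^n$ is a braided Hopf algebra in which $F$ is primitive. We denote its antipode by $S$. All formulas involving $H$ are to be read degree by degree. The component $\Delta_{k,n-k}:F^n\to F^k\ot F^{n-k}$ of the coproduct is the sum over all ways of moving $k$ strands to the left, under the others. The braided symmetrisers satisfy
\[
\Sy_1=\id\ ,\qquad \Sy_n=(\Sy_k\ot\Sy_{n-k})\circ\Delta_{k,n-k}\ ,
\]
and $\rho=\sum_n\ev_n\circ(\id\ot\Sy_n)$ is a Hopf pairing $H\ot H\to\one$ \cite[Lem.\,4.6]{BR14}. For $y,y':H\to\one$ and $w\in V_n$ put
\[
y*y':=(y\ot y')\circ\Delta\ ,\qquad y_w:=\rho\circ(\id\ot w)=\ev_n\circ(\id\ot\Sy_nw)\ .
\]
Since $\rho$ is a Hopf pairing, $y_w*y_{w'}=y_{w'\ot w}$.

\subsection{Solutions}

\begin{df}
A \emph{solution for $F$} is an object $X\in\Cat$ with morphisms $m:F\ot X\to X$ and $\bar m:X\ot F\to X$ such that, on $F\ot X\ot F$,
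\begin{equation}\label{eq:cc}
m\circ(\id\ot\bar m)-\bar m\circ(m\ot\id)
=(\ev\ot\id)\circ(\id\ot c_{X,F})-(\id\ot\ev)\circ(c_{F,X}\ot\id)\ .
\end{equation}
\end{df}

This is \cite[Def.\,4.1]{BR14} for the defect category $\Cat$, with $F^\pm=\iota^\pm(F)$, $b=\ev$, $m=m_{F^+}$ and $\bar m=m_{F^-}\circ c_{X,F}$. For $m=0$ it says that $X$ and $F$ are mutually transparent, so that $X$ remains topological after the perturbation.

A bulk field $\sum_i\mu_i\Phi_i$ with all $\mu_i\neq0$ is described by $F=\bigoplus_iF_i$, because the $\mu_i$ can be absorbed into $\bar m$. A solution for $F$ restricts to a solution $(X,m_i,\bar m_i)$ for each $F_i$.

Let $m_l:H\ot X\to X$ and $m_r:X\ot H\to X$ be the actions generated by $m$ and $\bar m$. By \cite[Prop.\,4.7]{BR14}, equation \eqref{eq:cc} is equivalent to the Yetter-Drinfeld condition of \cite{Be97}. This is the equality $\Omega_1=\Omega_2$ of the morphisms $H\ot X\ot H\to X$ given by
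\begin{align*}
\Omega_1&=(m_l\ot\rho)\circ(\id\ot c_{H,X}\ot\id)\circ(\Delta\ot m_r\ot\id)\circ(\id\ot\id\ot\Delta)\ ,\\
\Omega_2&=(\rho\ot m_r)\circ(\id\ot c_{X,H}\ot\id)\circ(\id\ot m_l\ot\Delta)\circ(\Delta\ot\id\ot\id)\ .
\end{align*}

\begin{df}\label{df:null}
The \emph{character} of a solution is $\chi:=\tr_X(m_l):H\to\one$, with components $\chi_n:F^n\to\one$. For simple $F$ we put $\kappa:=\chi_2\circ\coev$, so that $\chi_2=\frac\kappa d\,\ev$. The solution is \emph{non-null} if $\kappa\neq0$.
\end{df}

The number $\kappa$ is the coefficient of the vacuum two-point function of $\psi$ on a circular defect $X$. Let $m':=(\id\ot m)\circ(\coev\ot\id):X\to F\ot X$. If $\Cat$ is unitary we choose $\coev=\ev^\dagger$ and call $m$ \emph{Hermitian} if $m'=m^\dagger$.

\begin{lem}\label{lem:nonnull}
Let $F$ be simple. A solution with $m\neq0$ is non-null if $m$ is Hermitian, or if $\mathrm{Hom}(F\ot X,X)$ is one-dimensional.
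\end{lem}

\begin{proof}
We have $\kappa=\tr(m\circ m')$. In the first case this is positive. In the second case $m$ and $m'$ span two spaces which the trace pairs non-degenerately.
\end{proof}

\subsection{Characters commute with cyclic elements}

\begin{df}
An element $w\in V_n$ is \emph{cyclic} if $\rot(\Delta w)=\Delta w$, that is, if $R^{n-k}\Delta_{k,n-k}w=\Delta_{n-k,k}w$ for all $k$.
\end{df}

For an ordinary Hopf algebra it is well known that characters of the Drinfeld double restrict to central elements of the character ring, see e.g.\ \cite{KSZ06}. We need the following braided version.

\begin{thm}\label{thm:central}
Let $\chi$ be the character of a solution and let $w$ be cyclic. Then $\chi_k*y_w=y_w*\chi_k$ for all $k$. In particular, if $F$ is simple and has a non-null solution, then
\begin{equation}\label{eq:key}
\ev*y_w=y_w*\ev\qquad\text{for all cyclic }w\ .
\end{equation}
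\end{thm}

\begin{proof}
Put $g:=m_r\circ(\id\ot S):X\ot H\to X$ and
\[
f_i:=(\Omega_i\ot\id_H)\circ(\id_H\ot\id_X\ot\Delta w):\ H\ot X\to X\ot H\ .
\]
Then $f_1=f_2$, and we compute $\tr_X(g\circ f_i)$ for $i=1,2$. Let $w^{(3)}:\one\to H^{\ot3}$ be the iterated coproduct of $w$.

In $g\circ f_2$, the second leg of $w^{(3)}$ acts on $X$ and is followed by the antipode of the third leg. The antipode axiom removes both legs. Hence $g\circ f_2=(y_w\ot m_l)\circ(\Delta\ot\id)$, whose trace is $y_w*\chi$.

For $i=1$ we use $\tr_X(g\circ f_1)=\tr_{X\ot H}\big(f_1\circ(\id\ot g)\big)$. Only finitely many degrees of $H$ contribute to the trace. Tracing over $H$ takes the third leg of $w^{(3)}$ to the front, and by cyclicity this gives $w^{(3)}$ again. We obtain the trace over $X$ of
\[
(m_l\ot\rho)\circ(\id\ot c_{H,X}\ot\id)\circ\big(\Delta\ot[m_r\circ(g\ot\id)]\ot\id\big)\circ(\id_H\ot\id_X\ot w^{(3)})\ .
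\]
Now the antipode of the first leg is followed by the second leg, and the antipode axiom removes these two. The trace of what remains is $\chi*y_w$. Comparing degrees gives the claim.
\end{proof}

\section{Obstructions in low degree}
\label{sec:obs}

We now evaluate Theorem \ref{thm:central} for cyclic elements of degree $2$, $3$, $4$ and $6$. Degrees $2$ and $6$ give conditions on fusion rules and conformal weights. Degrees $3$ and $4$ give conditions on 6j-symbols.

\subsection{Conditions on fusion rules and weights}

\begin{prop}\label{prop:two}
Let $F=\bigoplus_iF_i$ with pairwise non-isomorphic self-dual simple $F_i$. Suppose that a solution for $F$ restricts to a non-null solution for $F_i$. Then $F_i$ and $F_j$ are mutually transparent for every $j\neq i$ with $\theta_{F_j}\neq-1$.
\end{prop}

\begin{proof}
The element $w=\coev_{F_j}$ is cyclic, and $y_w=(1+\theta_{F_j}^{-1})\,\ev_{F_j}$. Restrict $\chi_2*y_w=y_w*\chi_2$ to $F_i\ot F_j\ot F_i\ot F_j$. Each side is the same non-zero number times a single diagram with two crossing caps. The $F_j$-cap lies above the $F_i$-cap on one side and below it on the other. Hence $c_{F_j,F_i}=c_{F_i,F_j}^{-1}$.
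\end{proof}

The next lemma uses a known factorisation of the symmetriser, cf.\ \cite{DKKT97}.

\begin{lem}\label{lem:sym}
Consider a finite-dimensional representation of the braid group on $n$ strands. Let $z_k$ be the full twist of the first $k$ strands.
\begin{enumerate}[(i)]
\item If none of $z_2,\dots,z_n$ has eigenvalue $1$, then $\Sy_n$ is invertible.
\item If $n=3$ and $z_3$ does not have eigenvalue $1$, then $\ker\Sy_3=\ker(1+\sigma_1)\oplus\ker(1+\sigma_2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\delta=\sigma_{k-1}\cdots\sigma_1$. We have $\Delta_{k-1,1}=1+\sigma_{k-1}+\sigma_{k-1}\sigma_{k-2}+\dots+\delta$, and $\sigma_i\delta=\delta\sigma_{i+1}$ for $i\le k-2$. Therefore
\[
\Delta_{k-1,1}\,(1-\delta)=(1-\sigma_{k-1}\delta)\,(\id\ot\Delta_{k-2,1})\ .
\]
Moreover $\delta^k=(\sigma_{k-1}\delta)^{k-1}=z_k$. So if $z_k$ does not have eigenvalue $1$, then $\Delta_{k-1,1}$ has the same rank as $\id\ot\Delta_{k-2,1}$, which is conjugate to $\Delta_{k-2,1}\ot\id$. Part (i) follows by induction from $\Sy_k=(\Sy_{k-1}\ot\id)\Delta_{k-1,1}$.

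In (ii) the same argument gives $\dim\ker\Sy_3\le2\dim\ker(1+\sigma_1)$. The two kernels $\ker(1+\sigma_i)$ lie in $\ker\Sy_3$ and have equal dimension. They meet in zero, since $z_3=1$ on their intersection.
\end{proof}

\begin{prop}\label{prop:six}
Let $F$ be simple with $d^2\neq1,2$, and suppose that $F$ has a non-null solution. Then for some $k\in\{2,\dots,8\}$ there is a simple object $Z$ with $Z\subset F^k$, $Z^*\subset F^{8-k}$ and $\theta_Z=\theta^k$.
\end{prop}

\begin{proof}
The numbers $\theta_Z\theta^{-k}$ are the eigenvalues of $z_k$ on $V_8$. If none equals $1$, then $\Sy_8$ is invertible on $V_8$, $\Sy_6$ is invertible on $V_6$, and $\theta\neq-1$.

Let $u\in V_6$ be $R$-invariant and put $w=\Sy_6^{-1}u$. The invertible map $\Sy_{6-k}\ot\Sy_k$ sends both $R^{6-k}\Delta_{k,6-k}w$ and $\Delta_{6-k,k}w$ to $u$. So $w$ is cyclic. Since $y_{\coev}=(1+\theta^{-1})\ev$, equation \eqref{eq:key} and the injectivity of $\Sy_8$ give $w\ot\coev=\coev\ot w$. Applying $\ev$ to the last two factors shows that $w=\coev\ot w'$, where $w'$ satisfies the same equation. By induction $w\in\C\,\coev^{\ot3}$.

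Thus the $R$-invariant part of $V_6$ is at most one-dimensional. However, the five planar pairings of six points form two $R$-orbits. They are linearly independent, as their Gram determinant is $d^5(d^2-1)^4(d^2-2)$. This is a contradiction.
\end{proof}

\subsection{Channels and the cubic obstruction}

For the rest of this section we assume the following. It holds for all primary fields of all minimal models.

\begin{cond}
$F$ is simple, and $F\ot F$ is a direct sum of pairwise non-isomorphic self-dual simple objects.
\end{cond}

We call these summands \emph{channels} and denote their number by $N$. For each channel fix an embedding $v_Y:Y\to F\ot F$, and let $c_Y$ be the eigenvalue of $c_{F,F}$ on it. Thus $c_\one=\theta^{-1}$ and $c_Y^2=\theta_Y\theta^{-2}$.

\begin{df}
A channel $Y$ is \emph{resonant} if $c_Y=-1$. A triple of channels is \emph{coupled} if
\[
\Gamma(Y_1,Y_2,Y_3):=\ev\circ(\id\ot\ev\ot\ev\ot\id)\circ(v_{Y_1}\ot v_{Y_2}\ot v_{Y_3})\neq0\ .
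\]
\end{df}

Being coupled means that the 6j-symbol displayed in the introduction is non-zero. From now on $k$ denotes the number of resonant channels.

We will use the following rule twice. For $y:F^n\to\one$, the product $y*\ev$ is a sum over all pairs among the $n+2$ incoming strands. The chosen strands are joined by a cap running over the other strands, and the latter enter $y$. In $\ev*y$ the cap runs underneath.

Precompose with embeddings $v_{Y_i}$ of channels $Y_i\neq\one$, and write $c_i=c_{Y_i}$. A cap on the two legs of one $v_{Y_i}$ gives zero. Now let $v_{Y_j}$ be the right neighbour of $v_{Y_i}$. There are four ways to join these two by a cap. After undoing crossings, each is a multiple of the planar diagram in which the adjacent legs are joined. The multiples add up to $(1+c_i)(1+c_j^{-1})$ if the cap runs over, and to $(1+c_i^{-1})(1+c_j)$ if it runs under. In $y*\ev-\ev*y$ the planar diagram therefore has the coefficient
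\begin{equation}\label{eq:rule}
(1+c_i)(1+c_j)(c_j^{-1}-c_i^{-1})\ .
\end{equation}

\begin{prop}\label{prop:three}
Suppose that $F$ has a non-null solution, that $F$ is itself a channel, and that $(1+c_F)(1+c_F+c_F^2)\neq0$. If $Y_1,Y_2\notin\{\one,F\}$ are non-resonant and $(Y_1,Y_2,F)$ is coupled, then $c_{Y_1}=c_{Y_2}$.
\end{prop}

\begin{proof}
The space $V_3$ is spanned by one vector $w$. On it $\sigma_1=\sigma_2=c_F$, and $R=\theta c_F^2=1$ by \eqref{eq:rot}. Hence $w$ is cyclic. Also $\Sy_3w=(1+c_F)(1+c_F+c_F^2)w\neq0$.

Compose \eqref{eq:key} with $v_{Y_1}\ot v_{Y_2}\ot\id_F$. If the cap uses the last strand, then both legs of some $v_{Y_i}$ enter $y_w$. This gives zero because $Y_i\neq F$. The remaining terms give \eqref{eq:rule} times a non-zero multiple of $\Gamma(Y_1,Y_2,F)$.
\end{proof}

\subsection{The quartic obstruction}

Using the nested copairing, we identify $V:=V_4$ with $\mathrm{End}(F\ot F)$, and so with the space of functions on the set of channels. Then $T:=\sigma_1=\sigma_3$ is multiplication by the function $c:Y\mapsto c_Y$. The map $R^2$ takes an endomorphism to its dual. It fixes the projector onto each channel, so $R^2=1$. Let $V_\pm$ be the eigenspaces of $R$ for $\pm1$. With $T':=\sigma_2$ and $e:=\coev\ot\coev$ we have
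\begin{equation}\label{eq:TR}
T'=RTR\ ,\qquad TT'T=\theta^{-1}R\ ,\qquad R1=e\ ,\qquad Rc=c^{-1}\ .
\end{equation}
The function $e$ equals $d$ on the channel $\one$ and vanishes elsewhere.

Let $K=\ker(1+T)$ and $V^0=\im(1+T)$. These consist of the functions supported on, respectively vanishing on, the resonant channels. Put
\[
\mathcal Y:=\{\,\Sy_4w\mid w\in V\text{ is cyclic}\,\}\ .
\]

\begin{lem}\label{lem:supply}
If $\theta^4\neq1$, then $\mathcal Y\subset V_+\cap V^0$ and $\dim\mathcal Y\ge\dim V_+-k$.
\end{lem}

\begin{proof}
Let $U=TT'=\theta^{-1}RT^{-1}$. Its cube is the full twist of three strands, so $U^3=\theta^{-2}$ and $U^2=\theta^{-1}TR$. On $V$ we have
\[
\Delta_{1,3}=\Delta_{3,1}=(1+U)(1+T)\ .
\]
Since $R^2=1$, a vector $w$ is cyclic if and only if $\Delta_{1,3}w\in V_+$. As $\theta^2\neq-1$, the map $1+U$ is invertible. Hence $G:=V_+\cap\im\Delta_{1,3}$ has dimension at least $\dim V_+-k$.

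We have $\mathcal Y=\Sigma G$, where
\[
\Sigma=\id\ot\Sy_3=1+T+T'+TT'+T'T+TT'T\ .
\]
This operator commutes with $R$ and has $1+T$ as a left factor. So $\mathcal Y\subset V_+\cap V^0$.

It remains to show that $\Sigma$ is injective on $G$. As $\theta^2\neq1$, Lemma \ref{lem:sym}\,(ii) gives $\ker\Sigma=K\oplus RK$. Thus $V_+\cap\ker\Sigma=(1+R)K$. Let $\Pi$ be the projection onto $K$ along $V^0$, and let $\Lambda=\Pi(1-U+U^2)$. Then
\[
\Lambda\Delta_{1,3}=(1+\theta^{-2})\,\Pi(1+T)=0\ .
\]
For $v\in K$ we use $Tv=-v$, $\Pi T=-\Pi$ and $UR=TRT$ to find
\[
\Lambda v=v+\theta^{-1}\Pi Rv-\theta^{-1}\Pi Rv=v\ ,\qquad
\Lambda Rv=\Pi Rv-\Pi Rv-\theta^{-1}v=-\theta^{-1}v\ .
\]
So $(1+R)v\in\im\Delta_{1,3}$ implies $(1-\theta^{-1})v=0$, and hence $v=0$.
\end{proof}

For each coupled triple of non-resonant channels $Y_1,Y_2,Y_3\neq\one$, consider the linear equation
\begin{equation}\label{eq:col}
(c_3^{-1}-c_2^{-1})\frac{u(Y_1)}{1+c_1}+(c_1^{-1}-c_3^{-1})\frac{u(Y_2)}{1+c_2}+(c_2^{-1}-c_1^{-1})\frac{u(Y_3)}{1+c_3}=0
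\end{equation}
for $u\in V^0$.

\begin{thm}\label{thm:rank}
Suppose that $F$ has a non-null solution, that $\theta^4\neq1$, and that $c$ takes at least three values on the channels other than $\one$. Then the system of equations \eqref{eq:col} has rank at most $\dim V_--2$.
\end{thm}

\begin{proof}
We first show that every $u=\Sy_4w\in\mathcal Y$ solves the system. Compose \eqref{eq:key} with $v_{Y_1}\ot v_{Y_2}\ot v_{Y_3}$ and apply \eqref{eq:rule}. For $(i,j)=(1,2)$, both legs of $v_{Y_3}$ enter $y_w$, and the planar diagram equals $u(Y_3)\,\Gamma(Y_1,Y_2,Y_3)$. For $(i,j)=(2,3)$ it equals $u(Y_1)\,\Gamma(Y_1,Y_2,Y_3)$.

A cap joining $v_{Y_1}$ and $v_{Y_3}$ can be slid across $y_w$ until it surrounds it. So \eqref{eq:rule} also applies with $(i,j)=(3,1)$. Since $Ru=u$, the planar diagram now equals $u(Y_2)\,\Gamma(Y_1,Y_2,Y_3)$. Adding the three contributions and dividing by $\prod_i(1+c_i)$ gives \eqref{eq:col}.

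The functions $e$ and $1+c$ also lie in $V^0$ and solve the system. By \eqref{eq:TR}, their images under $1-R$ are $e-1$ and $1-e+c-c^{-1}$. These are linearly independent, because $c-c^{-1}$ is not constant on the channels other than $\one$. So the solution space has dimension at least $\dim\mathcal Y+2\ge\dim V_+-k+2$. Since $\dim V^0=N-k$, the claim follows.
\end{proof}

\section{Virasoro minimal models}
\label{sec:mm}

From here on $\Cat$ is the representation category of the minimal model $M(p,q)$, with $p,q\ge2$ coprime. It is modular \cite{Hu08}. Exchanging $p$ and $q$ is understood to exchange the two Kac labels as well.

\subsection{Input data: channels, braiding and 6j-symbols}

We use the following standard facts, see \cite{FFK89,FK93}. The simple objects are $(r,s)=(p-r,q-s)$ with $0<r<p$ and $0<s<q$. Their weights are
\[
h_{r,s}=\frac{(qr-ps)^2-(q-p)^2}{4pq}\ ,
\]
and the two labels obey the $su(2)$ fusion rules at levels $p-2$ and $q-2$. Each simple object $F$ is symmetrically self-dual, with $\theta=e^{2\pi ih_F}$ and $c_Y=e^{\pi i(h_Y-2h_F)}$.

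There is a ribbon functor to $\Cat$ from the semisimple Temperley-Lieb category with Kauffman parameter $e^{\pi ip/2q}$, which sends the $n$-th Jones-Wenzl projector to $(1,n+1)$. The same holds with $p$ and $q$ exchanged. Finally, $(r,s)=(r,1)\ot(1,s)$, and the monodromy of these two factors is $(-1)^{(r-1)(s-1)}$.

The simple current $J=(1,q-1)$ satisfies $J\ot(r,s)=(r,q-s)$. It is transparent to all $(1,s)$ with $s$ odd. Its twist is
\begin{equation}\label{eq:J}
\theta_J=\pm i\ \text{ for }pq\text{ odd}\ ,\qquad\theta_J=1\ \text{ for }pq\equiv2\bmod4\ ,\qquad\theta_J=-1\ \text{ for }4\mid pq\ .
\end{equation}

For $F=(r,s)$ put $n_1=\min(r-1,p-1-r)$ and $n_2=\min(s-1,q-1-s)$. Then $p\ge2n_1+2$, $q\ge2n_2+2$, and $F$ is $(n_1+1,n_2+1)$ or its product with $J$. The channels are
\[
[a,b]:=(2a+1,2b+1)\ ,\qquad0\le a\le n_1\ ,\quad0\le b\le n_2\ ,
\]
so $N=(n_1+1)(n_2+1)$. With $\xi_1=e^{2\pi iq/p}$ and $\xi_2=e^{2\pi ip/q}$ we have
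\begin{equation}\label{eq:cab}
c_{[a,b]}=\theta^{-1}\gamma_a(\xi_1)\gamma_b(\xi_2)\ ,\qquad\gamma_b(\xi):=(-1)^b\xi^{b(b+1)/2}\ .
\end{equation}
Moreover $\theta^4=\xi_1^{n_1(n_1+2)}\xi_2^{n_2(n_2+2)}$. The orders of $\xi_1$ and $\xi_2$ are coprime, so a resonant channel $[a,b]$ satisfies
\begin{equation}\label{eq:div}
p\mid n_1(n_1+2)-2a(a+1)\ ,\qquad q\mid n_2(n_2+2)-2b(b+1)\ .
\end{equation}
If $n_1=0$ and $n_2=2j$ we write $\theta=\varepsilon\,\xi_2^{j(j+1)}$. Here $\varepsilon=1$ for $F=(1,2j+1)$, and $\varepsilon=\theta_J$ for $F=J\ot(1,2j+1)$.

\begin{lem}\label{lem:data}
\begin{enumerate}[(i)]
\item $\dim V_-\le\lceil N/2\rceil$. If $n_1=0$, and if $n_2$ is odd or $\varepsilon=\pm1$, then $\dim V_-=\lceil n_2/2\rceil$.
\item Any three channels of the form $[a,b]$, $[a',b']$, $[a+a',b+b']$ are coupled. So are $[0,b]$, $[0,b']$, $[0,n_2]$ whenever the fusion rules admit this triple.
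\end{enumerate}
\end{lem}

\begin{proof}
Let first $F=(1,n+1)$ with $q\ge2n+2$. Then $V$ is spanned by the planar diagrams $D_0,\dots,D_n$ on four projectors, where $D_i$ has $i$ strands between the first two projectors. They form a basis since $N=n+1$, and $RD_i=D_{n-i}$. This gives (i).

For channels $[0,b_1]$, $[0,b_2]$, $[0,b_3]$ with $b_3\ge b_1,b_2$, the tetrahedral net is given in \cite[Sect.\,9.11]{KL94}. It is a sum of ratios of quantum factorials, indexed by the integers $z$ with
\[
\max(b_1+b_2+b_3\,,\,n+b_3)\le z\le n+b_1+b_2\ .
\]
If $b_3=b_1+b_2$ or $b_3=n$, there is a single term. All factorials in it have arguments less than $q$, so it is non-zero. This gives (ii).

In general $F$ is the product of $(n_1+1,1)$, $(1,n_2+1)$ and possibly $J$, and the mutual monodromies of these factors are scalars. Hence $V$ is the tensor product of the corresponding spaces. Up to non-zero scalars, $\Gamma$, the $\sigma_i$ and, by \eqref{eq:rot}, $R$ factorise accordingly. For $R$ the scalar is a sign, because $R^2=1$. This proves (ii), and it shows that $|\tr R|\le1$, with $\tr R=0$ for odd $n_2$. For $F=J\ot(1,2j+1)$ the factors are mutually transparent. The sign is then the rotation for $J$ alone, which is $\theta_J^{-2}$ by \eqref{eq:rot}.
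\end{proof}

\begin{lem}\label{lem:gap}
Let $\xi$ be a primitive $\ell$-th root of unity, and let $0\le b'<b\le\ell/2-1$.
\begin{enumerate}[(i)]
\item If $\gamma_b=\gamma_{b'}$, then $b-b'\ge3$. Difference $3$ requires $\ell=6t$ and $(b',b)=(t-2,t+1)$. Difference $4$ requires $\ell=2(b+b'+1)$.
\item Let $\ell$ be odd. If $\gamma_b=\pm\gamma_{b'}$, then $b-b'\ge3$. If $\gamma_b=\gamma_{b'}$, then $b-b'\ge6$.
\end{enumerate}
\end{lem}

\begin{proof}
For $b-b'=1,2,3,4$, the ratio $\gamma_b/\gamma_{b'}$ equals $-\xi^b$, $\xi^{2b-1}$, $-\xi^{3(b-1)}$ and $\xi^{2(2b-3)}$, respectively. The claims follow from $b<\ell/2$ and from the fact that $-1$ is not a power of $\xi$ when $\ell$ is odd.
\end{proof}

\subsection{The classification}

\begin{df}\label{df:list}
Let $F\neq\one$ be simple of weight $h$. We call $F$ \emph{listed} if, possibly after exchanging $p$ and $q$, we have $F=(1,s)$ and one of the following holds:
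\begin{enumerate}[(i)]
\item $s\in\{2,3,5\}$, or $s=7$ and $q\in\{11,18\}$;
\item $s\in\{q-1,q-2\}$, or $s=q-3$ and $pq$ is even;
\item $pq\equiv2\bmod4$, and $q-s$ is one of the labels in (i).
\end{enumerate}
We call $F$ \emph{exceptional} if $4h\in\Z$ and, in addition, $F\not\subset F\ot F$ or $h$ is an odd integer.
\end{df}

\begin{thm}\label{thm:main}
Every listed field has a non-null solution. Conversely, if a simple object $F\neq\one$ is not exceptional and has a non-null solution, then it is listed.
\end{thm}

The proof occupies the rest of this section.

\subsection{Existence of solutions}
\label{ssec:exist}

The existence statement is largely known. Solutions for $(1,2)$, $(1,3)$, $(1,5)$ and for a number of other fields are given in \cite{Ru10,ARW25a}. We quote two of them and construct the others.

Take $X=\one\oplus F$. Let $m$ have the components
\[
\alpha\,\id:F\ot\one\to F\ ,\qquad\alpha\,\ev:F\ot F\to\one\ ,\qquad\beta\mu:F\ot F\to F\ .
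\]
The last component is present only if $F$ is a channel. In that case $\mu$ is the rotation invariant vertex, normalised by $\mu\circ\mu'=\id_F$, so that $\pi:=\mu'\circ\mu$ is the projector onto this channel. Let $\bar m$ be $z$ times the mirror image of $m$.

The components of \eqref{eq:cc} which begin or end on $\one\subset X$ vanish on both sides. The remaining component and the value of $\kappa$ are
\begin{equation}\label{eq:ansatz}
z\,(1-R)(\alpha^2e+\beta^2\pi)=c-c^{-1}\ ,\qquad\kappa=d\,(2\alpha^2+\beta^2)\ ,
\end{equation}
where an overall sign has been absorbed into $z$.

\begin{lem}\label{lem:small}
If $\dim V_-\le1$, then $F$ has a non-null solution on $\one\oplus F$. If $\Cat$ is unitary, $m$ can be chosen Hermitian.
\end{lem}

\begin{proof}
The vector $e-1$ spans $V_-$, for if it vanishes then $N=1$ and $R=1$. Since $c-c^{-1}\in V_-$, equation \eqref{eq:ansatz} can be solved with $\alpha=1$ and $\beta=0$.
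\end{proof}

By Lemma \ref{lem:data}\,(i) and \eqref{eq:J}, this covers $s=2,3$ and all of case (ii) in Definition \ref{df:list}. For $F=(1,7)$ and $q=11$ we solve \eqref{eq:ansatz} in Appendix \ref{app:11}.

According to \cite[Table\,1]{ARW25a}, the field $(1,5)$ has a solution on $X=(1,3)$ for all $q\ge6$, and $(1,7)$ has a solution on $X=(1,5)$ for $q=18$. The case $q=6$ belongs to (ii). In the other cases $X\subset F\ot X$ has monodromy $\theta^{-1}\neq1$. So $m\neq0$, and the solution is non-null by Lemma \ref{lem:nonnull}.

For case (iii) it remains to treat $J\ot(1,5)$ and $J\ot(1,7)$ when $\theta_J=1$. Then $A=\one\oplus J$ is a commutative algebra. It is transparent to the objects $F$ and $X$ in the solutions just described. Tensor $m$ and $\bar m$ with the multiplications $J\ot A\to A$ and $A\ot J\to A$. All four terms of \eqref{eq:cc} acquire the same factor $J\ot A\ot J\to A$. So $A\ot X$ is a solution for $J\ot F$, and $\kappa$ is doubled.

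\subsection{Non-existence of solutions}

Call a channel \emph{determined} if it is non-resonant and of the form $[a+a',b+b']$, where $[a,b]$ and $[a',b']$ are non-resonant, are different from $\one$, and have different values of $c$. Let $D$ be the number of determined channels.

By Lemma \ref{lem:data}\,(ii), each determined channel gives an equation \eqref{eq:col} which expresses the value of $u$ on it through values on channels with smaller label sum. These equations are linearly independent. Under the hypotheses of Theorem \ref{thm:rank} we therefore have
\begin{equation}\label{eq:D}
D\le\dim V_--2\ .
\end{equation}

We begin with the interior of the Kac table.

\begin{prop}\label{prop:interior}
If $n_1,n_2\ge1$ and $\theta^4\neq1$, then $F$ has no non-null solution.
\end{prop}

\begin{proof}
We may assume that $q$ is odd. If $c_{[a,b]}=c_{[a',b']}$, then squaring \eqref{eq:cab} gives $\gamma_b(\xi_2)=\pm\gamma_{b'}(\xi_2)$. By Lemma \ref{lem:gap}, $c$ is therefore injective on every block of at most $3\times3$ adjacent channels. In particular such a block contains at most one resonant channel, and $c$ takes three values on $[1,0]$, $[0,1]$, $[1,1]$.

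Let $[a,b]$ be non-resonant with $a,b\ge1$. The channels $[a',b']$ with $|2a'-a|\le2$ and $|2b'-b|\le2$ form such a block. Consider the pairs of distinct channels in it whose labels add up to $(a,b)$. If $a$ or $b$ is even, there are at least three pairs. At most one of them contains $\one$, and at most one contains a resonant channel. If $a$ and $b$ are odd, there are two pairs, and $\one$ occurs only for $a=b=1$. Hence $[a,b]$ is determined, unless $a=b=1$ and one of $[1,0]$, $[0,1]$ is resonant. It follows that $D\ge n_1n_2-k$.

We claim that $2k\le(n_1-1)(n_2-1)$. For $n_i=1,2,3$, the integers appearing in \eqref{eq:div} are
\[
3,-1\ ;\qquad8,4,-4\ ;\qquad15,11,3,-9\ ,
\]
and the modulus is at least $2n_i+2$. So $k=0$ if $n_1=1$ or $n_2\le2$. If $n_1=2$ and $n_2\ge3$, all resonant channels have $a=0$. Lemma \ref{lem:gap}\,(ii) then gives $k\le1+\lfloor n_2/6\rfloor\le(n_2-1)/2$.

Now let $n_1,n_2\ge3$. For $n_i=3$, only one value of the corresponding label can occur in a resonant channel. For $n_i\ge4$, the labels are covered by $\lceil(n_i+1)/3\rceil$ intervals of three integers. In both cases at most $\frac23(n_i-1)$ intervals are needed. So $k\le\frac49(n_1-1)(n_2-1)$, which proves the claim.

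We conclude that $2D\ge N-2$. By Lemma \ref{lem:data}\,(i) this gives $D\ge\dim V_--1$, which contradicts \eqref{eq:D}.
\end{proof}

On the boundary of the Kac table the count has to be more precise, since this is where the solutions lie. The next two statements are proved in Appendices \ref{app:row} and \ref{app:quarter}.

\begin{prop}\label{prop:row}
Let $n_1=0$, $n_2\ge3$ and $\theta^4\neq1$. If $F$ has a non-null solution, then $F$ is listed.
\end{prop}

\begin{prop}\label{prop:quarter}
Let $F\neq\one$ be non-exceptional with $\theta^4=1$. If $F$ has a non-null solution, then $F$ is listed.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence was shown in Section \ref{ssec:exist}. For the converse, the three propositions reduce us to $n_1=0$ and $n_2\le2$, up to exchanging $p$ and $q$. The only such field which is not listed is $F=J\ot(1,3)$ with $pq$ odd and $q\ge7$. We exclude it by Proposition \ref{prop:six}.

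Here $d=\pm(1+\xi_2+\xi_2^{-1})$ has a Galois conjugate of absolute value greater than $2$, so $d^2\neq1,2$. The simple objects contained in both $F^l$ and $F^{8-l}$ are of the form $Z=J^{l}\ot(1,2z+1)$ with $0\le z\le\min(l,8-l)$. Since $\theta_J=\pm i$,
\[
\theta_Z\,\theta^{-l}=(-1)^{l(l-1)/2}\,\xi_2^{\,z(z+1)-2l}\ .
\]
As $q$ is odd, this can equal $1$ only if the sign is positive. For $2\le l\le8$ this means $l=4,5,8$. The exponents are then $-8,-6,-2,4,12$ for $l=4$, they are $-10,-8,-4,2$ for $l=5$, and the exponent is $-16$ for $l=8$. None is divisible by an odd number $q\ge7$.
\end{proof}

\begin{rem}
The two quoted solutions provide checks of the obstructions. For $(1,5)$, the channel $[0,3]$ is always resonant, and the triple $[0,1]$, $[0,2]$, $[0,4]$ violates the triangle inequality. So the system \eqref{eq:col} is trivial.

For $(1,7)$ with $q=18$, Proposition \ref{prop:three} predicts that the admissible triple $([0,4],[0,5],F)$ is not coupled. The formula of \cite{KL94} has two terms in this case. Their ratio is $-\sin(14\pi p/18)/\sin(4\pi p/18)=-1$, so they do cancel.
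\end{rem}

\section{The $(1,7)$ perturbation and the unitary series}
\label{sec:appl}

In the two situations of this section the exceptional fields cause no gap, and the classification is complete.

\subsection{The $(1,7)$ perturbation}

\begin{cor}\label{cor:17}
The field $(1,7)$ of $M(p,q)$, $q\ge8$, has a non-null solution if and only if $q\in\{8,9,10,11,18\}$.
\end{cor}

\begin{proof}
These are the values of $q$ for which $(1,7)$ is listed. For $q\ge11$ we have $F\subset F\ot F$. The weight $h=12p/q-3$ is then an integer only for $q=12$, in which case it is even. So $F$ is not exceptional, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{Relevant perturbations of unitary models}

Let $q=p+1$ with $p\ge3$. Then $\Cat$ is unitary, see \cite{Te24}. A primary field other than $\one$ is relevant if $h<1$.

\begin{lem}\label{lem:relevant}
A relevant primary field with a non-null solution is $(1,2)$, $(2,1)$ or $(1,3)$.
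\end{lem}

\begin{proof}
Put $x=|qr-ps|$. Then $x^2=1+4hp(p+1)$, and relevance means $x<2p+1$. It follows that the three named fields are the only relevant ones on the boundary of the Kac table. By Theorem \ref{thm:main} it suffices to show that no other relevant field is exceptional.

Suppose $4h\in\Z$. The value $h=\frac14$ is impossible, as $p^2+p+1$ is not a square. So $h$ is $\frac12$ or $\frac34$. For $p\le11$ this happens only for $(p,x)=(3,5)$ and $(7,13)$, and both are the field $(1,3)$.

Let $p\ge12$. Since $x$ is odd, we can choose $r$ and $s$ both odd. From $x=|r+p(r-s)|$ and $p<x<2p+1$ we get $s=r+2$ and $x=2p-r$. Now $x>\sqrt2\,(p+\frac12)\ge(4p+5)/3$, so $3r\le2p-5$ and $3s\le2q-1$. Hence $F\subset F\ot F$, and $F$ is not exceptional.
\end{proof}

\begin{thm}\label{thm:unitary}
Let $\Phi\neq0$ be a linear combination of relevant primary fields of the diagonal model $M(p,p+1)$. The commutation condition for $\Phi$ has a solution with Hermitian $m\neq0$ if and only if
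\[
\Phi\in\C\,\Phi_{1,2}\qquad\text{or}\qquad\Phi\in\C\,\Phi_{2,1}+\C\,\Phi_{1,3}\ .
\]
\end{thm}

\begin{proof}
Let $F=\bigoplus_iF_i$ be the sum of the fields which occur in $\Phi$. Given a solution as in the statement, choose $i$ with $m_i\neq0$. By Lemmas \ref{lem:nonnull} and \ref{lem:relevant}, $F_i$ is $(1,2)$, $(2,1)$ or $(1,3)$.

We claim that each $F_j$ with $j\neq i$ is transparent to $F_i$. If $m_j=0$, then $F_j$ is transparent to $X$, and so to $F_i\subset X\ot X^*$. If $m_j\neq0$, then both restrictions are non-null. Two distinct relevant fields have different twists, so one of the two twists is not $-1$, and Proposition \ref{prop:two} applies.

Let $F_j=(r,s)$ with $1<s<q-1$. It is not transparent to $(1,2)$, because $(r,s-1)$ and $(r,s+1)$ have different twists. It is not transparent to $(1,3)$, because the monodromy on $F_j\subset(1,3)\ot F_j$ is $\theta_{(1,3)}^{-1}\neq1$. So if $F_i$ is $(1,2)$ or $(1,3)$, then $F_j$ has the form $(r,1)$ and must be $(2,1)$. In the same way, if $F_i=(2,1)$, then $F_j$ is $(1,2)$ or $(1,3)$. The monodromy of $(1,2)$ and $(2,1)$ is $-1$. The only possible pair is therefore $(2,1)$, $(1,3)$.

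Conversely, Lemma \ref{lem:small} gives a Hermitian solution for each of the three fields. For $p\ge4$, the defect $\one\oplus(2,1)$ is transparent to $(1,3)$. Extending $m$ and $\bar m$ by zero makes it a solution for $(2,1)\oplus(1,3)$. For $p=3$ these two fields coincide.
\end{proof}

\begin{rem}
In particular, the Ising model with both a thermal and a magnetic perturbation has no such solution. The solution for $(2,1)\oplus(1,3)$ exists only because the two fields are mutually transparent, and we do not claim that this mixed perturbation is integrable. It needs renormalisation, since $h_{1,3}\ge\frac12$. The step from \eqref{eq:cc} to a conserved charge in \cite{Ru10,BR14} does not cover that situation.
\end{rem}

\appendix
\section{Appendix}

\subsection{Proof of Proposition \ref{prop:row}}
\label{app:row}

Write $n=n_2$ and $\xi=\xi_2$, and abbreviate the channel $[0,b]$ by $b$. Channel $0$ is not resonant, as $\theta\neq-1$. By Lemma \ref{lem:gap}, $c$ takes different values on $1,2,3$, so \eqref{eq:D} holds.

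For $b\ge3$, the \emph{inner pair} of $b$ is the decomposition $b=b'+b''$ with $b''-b'\in\{1,2\}$. For $b\ge5$, the \emph{outer pair} is the one with $b''-b'\in\{3,4\}$. The two members of an inner pair always have different values of $c$.

If $k=0$, then $D=n-2\ge\dim V_--1$, which contradicts \eqref{eq:D}. So $k\ge1$. If $n=2j$, this forces $\varepsilon=\pm1$. Indeed, otherwise $q$ is odd, and $c_b^2=-\xi^{b(b+1)-2j(j+1)}$ is never $1$. Hence $\dim V_-=\lceil n/2\rceil$. For $n=2j$, every resonant $b$ satisfies
\begin{equation}\label{eq:E}
q\mid E_b:=2j(j+1)-b(b+1)\ .
\end{equation}

Let $\eta=1$ if one of the channels $1,3$ is resonant, and $\eta=0$ otherwise. Let $x$ be the number of non-resonant channels $b\ge5$ which are not determined. Using the inner pairs $3=1+2$ and $4=1+3$, we see that at most $2+k+\eta+x$ of the channels $1,\dots,n$ are not determined. So \eqref{eq:D} implies
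\begin{equation}\label{eq:count}
\lfloor n/2\rfloor\le k+\eta+x\ .
\end{equation}

\medskip\noindent
\emph{Bound on $x$.} Let $b$ be counted by $x$. One member of its inner pair is resonant. Moreover, either the members of its outer pair have the same value of $c$, or one of them is resonant too. By Lemma \ref{lem:gap}\,(i), one of the following holds:
\begin{enumerate}[(a)]
\item $q=6t$, $b=2t-1$, and $t-1$ or $t$ is resonant;
\item $q=6t$, $b\in\{2t-2,2t\}$, and both $t-2$ and $t+1$ are resonant;
\item $b=n=2j\ge6$, $q=4j+2$, and $j-1$ or $j+1$ is resonant.
\end{enumerate}
In case (c), $2j+1$ would divide $E_{j-1}=j(j+3)$ or $E_{j+1}=(j+1)(j-2)$. This is impossible for $j\ge3$, as $2j+1$ is coprime to $j$ and to $j+1$. Cases (a) and (b) exclude each other. Thus $x\le\min(k,2)$, and $x=0$ unless $6\mid q$.

\medskip\noindent
\emph{Odd $q$.} Here $x=0$, and $k\le\lceil n/6\rceil$ by Lemma \ref{lem:gap}\,(ii). So \eqref{eq:count} leaves $n\in\{3,4,5,7\}$. We go through these using \eqref{eq:div} and $q\ge2n+2$.
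\begin{itemize}
\item $n=7$. The channels $1$ and $7$ must both be resonant. Then $q$ divides $59$ and $49$, which is impossible.
\item $n=5$. We need $\eta=1$, so $q$ divides $31$ or $11$. Hence $q=31$, and only channel $1$ is resonant. The triples $(2,3,5)$ and $(2,4,5)$ are coupled by Lemma \ref{lem:data}\,(ii), and $c$ is injective on $2,3,4,5$. So \eqref{eq:col} has rank at least $2$, whereas $\dim V_--2=1$. This contradicts Theorem \ref{thm:rank}.
\item $n=4$. Again $\eta=1$. Resonance of channel $1$ would need $q\mid20$. So channel $3$ is resonant. As $c_3=-\varepsilon$, this means $\varepsilon=1$, and $F$ is listed.
\item $n=3$. Either $q=9$ and channel $3$ is resonant, or $q=11$ and channel $1$ is resonant. Put $G=(1,5)$ in the first case and $G=(1,7)$ in the second. Then $F$ is $G$ or $J\ot G$. By \eqref{eq:cab} the channel in question is resonant for $G$. So it is resonant for $J\ot G$ only if $\theta_J=1$. Hence $F$ is listed.
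\end{itemize}

\medskip\noindent
\emph{Even $q$.} By \eqref{eq:div}, $n=2j$ is even. Among the gaps between successive resonant channels, at most one equals $3$ and at most one equals $4$, and the others are at least $5$. Hence $k\le(2j+7)/5$, and \eqref{eq:count} gives $j\le7$. The integers $E_1,\dots,E_{2j}$ are as follows.
\[
\begin{array}{c|l}
j&E_1,\dots,E_{2j}\\\hline
2&10,6,0,-8\\
3&22,18,12,4,-6,-18\\
4&38,34,28,20,10,-2,-16,-32\\
5&58,54,48,40,30,18,4,-12,-30,-50\\
6&82,78,72,64,54,42,28,12,-6,-26,-48,-72\\
7&110,106,100,92,82,70,56,40,22,2,-20,-44,-70,-98
\end{array}
\]
We use \eqref{eq:E} and $q\ge4j+2$.
\begin{itemize}
\item $j=6,7$. The table gives $k\le2$, so $k+\eta+x\le5<j$.
\item $j=4,5$. The pair $j=5$, $q=30$ has $\theta^4=1$ and is excluded by assumption. Otherwise $k\le1$, so $k+\eta+x\le3<j$.
\item $j=3$. Here $q$ is $18$ or $22$. For $q=22$ we have $k\le1$ and $x=0$, contrary to \eqref{eq:count}. For $q=18$, both $(1,7)$ and $(1,11)$ are listed.
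\item $j=2$. Either channel $3$ is resonant, or $q=10$ and so $\theta_J=1$. In both cases $\varepsilon=1$, and $F$ is listed.
\end{itemize}
This completes the proof.

\subsection{Proof of Proposition \ref{prop:quarter}}
\label{app:quarter}

Since $F$ is not exceptional, it is one of its own channels, $F=[j_1,j_2]$, and $c_F=e^{-\pi ih}\neq-1$. Also $c_F^8=1$, so Proposition \ref{prop:three} applies. The fusion rules and $\theta^4=1$ give
\[
p\ge3j_1+2\ ,\qquad q\ge3j_2+2\ ,\qquad p\mid4j_1(j_1+1)\ ,\qquad q\mid4j_2(j_2+1)\ .
\]
Suppose that $F$ is not listed. If one label is zero, the other is then at least $3$. If both are non-zero, a label belonging to an odd modulus is at least $3$, since no odd number $\ge5$ divides $24$. So we may assume that $j:=j_2\ge3$, and then $q\ge11$.

For $b=1,2$, the channels $Y=[0,b]$ and $Y'=[j_1,j-b]$ differ from $\one$ and $F$. The triple $(Y,Y',F)$ is coupled by Lemma \ref{lem:data}\,(ii). So one of $Y,Y'$ is resonant, or $c_Y=c_{Y'}$. Squaring \eqref{eq:cab} gives two implications:
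\begin{itemize}
\item if a channel with second label $b'$ is resonant, then $q\mid2j(j+1)-b'(b'+1)$, and hence $q\mid2b'(b'+1)$;
\item if $c_Y=c_{Y'}$, then $q\mid(j-2b)(j+1)$.
\end{itemize}

Take $b=1$. The channel $Y$ is not resonant, as $q\nmid4$. Using $q\mid4j(j+1)$ and $q\ge3j+2$, we are left with two cases:
\begin{enumerate}[(a)]
\item $q\mid j(j+3)$. Then $q\mid8j$, so $q\in\{4j,8j\}$ and $j\equiv1\bmod4$.
\item $q\mid(j-2)(j+1)$. Then $q\mid8(j+1)$, so $q\in\{4(j+1),8(j+1)\}$ and $j\equiv2\bmod4$.
\end{enumerate}
In both cases $j\ge5$ and $q\ge20$.

Now take $b=2$. The channel $Y$ is not resonant, as $q\nmid12$. If $Y'$ were resonant, then $q\mid2(j-1)(j-2)$. This gives $j\mid4$ in case (a) and $(j+1)\mid12$ in case (b). If $c_Y=c_{Y'}$, then $q\mid(j-4)(j+1)$. This gives $j\mid4$ in case (a) and $4\mid j$ in case (b). Each of these is a contradiction.

\subsection{The solution for $(1,7)$ at $q=11$}
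\label{app:11}

Here $n_2=3$, so $\dim V_-=2$, and $F$ is the channel $[0,3]$. By \eqref{eq:ansatz} we need $z_1,z_2\in\C$ with
\begin{equation}\label{eq:11}
(1-R)(z_1e+z_2\pi)=c-c^{-1}\ ,\qquad2z_1+z_2\neq0\ .
\end{equation}
The rotation $R$ is symmetric for the bilinear form $(u,v)\mapsto\tr(uv)$ on $V$. Pairing the equation in \eqref{eq:11} with $e$ and with $c$ gives
\begin{align*}
(d-1)z_1-z_2&=\theta^{-1}-\theta\ ,\\
(\theta^{-1}-\theta)z_1+(c_F-c_F^{-1})z_2&=d^{-1}\tr(c^2)-d\ .
\end{align*}
If the determinant of this system is non-zero, then the two pairings are coordinates on $V_-$. The system is then equivalent to the equation in \eqref{eq:11}.

Put $\xi=\xi_2$ and $d_b=\sum_{|i|\le b}\xi^i$. The coefficients are
\[
d=d_3\ ,\qquad\theta=\xi^{12}\ ,\qquad c_F=-\xi^{-6}\ ,\qquad\tr(c^2)=\theta^{-2}\sum_{b=0}^3d_b\,\xi^{b(b+1)}\ .
\]
They lie in $\Q(\xi)$. By Galois conjugation it suffices to check the two non-vanishing conditions for $\xi=e^{2\pi i/11}$. To three decimals the system then reads
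\[
2.229\,z_1-z_2=-1.081\,i\ ,\qquad1.081\,z_1+0.563\,z_2=-2.141\,i\ .
\]
Its determinant is positive, and its solution is $z_1\approx-1.18\,i$, $z_2\approx-1.54\,i$. Hence $2z_1+z_2\neq0$.

\end{document}
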